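\documentclass[]{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\Ci}{\mathcal{C}_\mathrm{int}}

\title{Modular tensor categories, integral subcategories, and cyclotomic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

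\maketitle

\begin{abstract}
We prove that the largest integral fusion subcategory of a modular tensor category of rank $r$ has index at most $\exp(r^{7/2+o(1)})$. The best previous bound, due to B.~Li, has exponent $8$ in place of $7/2$. The proof combines an inequality between the degree and the conductors of the field of dimensions with an estimate for congruences satisfied by units in abelian number fields. As an application, the same bound holds for the Frobenius-Perron dimension of the whole category whenever its integral part is weakly group-theoretical.
\end{abstract}

\section{Introduction}

The simplest measures of the size of a modular tensor category are its rank and its Frobenius-Perron dimension. The rank never exceeds the dimension. Bruillard, Ng, Rowell and Wang proved that there are finitely many modular tensor categories of each rank, so the rank also bounds the dimension \cite[Theorem 3.1]{BNRW}. Their proof uses the finiteness of solutions to $S$-unit equations and gives no explicit bound, and they asked for one \cite[Question 4.6]{BNRW}. The corresponding problem for finite groups, to bound the order by the number of conjugacy classes, has a doubly exponential answer going back to Landau \cite{Landau} and a singly exponential answer due to Pyber \cite{Pyber}.

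Recently, Li showed that $\FP(\C)\leq\exp(90\cdot2^rr^7)$ for every modular tensor category $\C$ of rank $r\geq2$, and that $\FP(\C)\leq\exp(\exp(o(r)))$ \cite[Theorem 1.1]{Li}. The true order of growth is unknown. Li's argument has two parts. The index of the largest weakly integral fusion subcategory is at most $\exp(90r^8)$ \cite[Theorem 1.2(i)]{Li}, and an argument in the manner of Landau accounts for the rest. In particular $\exp(90r^8)$ is the best known bound for the dimension of a simple modular tensor category with irrational Frobenius-Perron dimension.

Here we improve the first part. Let $\Ci$ be the largest integral fusion subcategory of $\C$, and fix $\varepsilon>0$. We prove that, with an effective constant $c_\varepsilon$ depending only on $\varepsilon$,
\begin{itemize}
\item[-] $\FP(\C)/\FP(\Ci)\leq\exp(c_\varepsilon r^{7/2+\varepsilon})$ (Theorem \ref{main});
\item[-] $\FP(\C)\leq\exp(c_\varepsilon r^{7/2+\varepsilon})$ if $\Ci$ is weakly group-theoretical, and in particular if $\C$ is simple and not integral (Corollary \ref{wgt});
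\item[-] $\FP(\C)\leq\exp(c_\varepsilon2^kr^{7/2+\varepsilon})$ in general, where $k$ counts the distinct formal codegrees which are rational multiples of $\FP(\C)$ (Corollary \ref{landau}).
\end{itemize}
These results do not settle the growth problem. We do not obtain a singly exponential bound for arbitrary integral modular tensor categories, and we do not expect $7/2$ to be optimal. Example \ref{sln} shows that the index can be as large as $\exp(c(\log r)^2)$.

The plan of the proof is Li's: one bounds the valuations of the index by those of differences of character values, and controls the latter with a cyclotomic unit and a lift of Frobenius. Lemmas \ref{weights} and \ref{primes} are essentially his, and we reprove them in the form we need. Our exponent comes from two estimates. Proposition \ref{conductor} shows that the degree of the field of dimensions, multiplied by the conductor of any of its characters, is at most $r^{2+o(1)}$. Proposition \ref{units} bounds the congruences of a unit at a finite set of primes, ramified or not, linearly in the sum of those primes and by essentially the square root of the conductor. We also use the relation between Galois stability and integrality of centralizers from \cite{PSYZ}.

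Background is collected in Section \ref{sec:prelim}, and Section \ref{sec:examples} contains examples which test the individual estimates. The general results are proved in Section \ref{sec:gen} and applied to dimensions in Section \ref{sec:bounds}. Figure \ref{fig:notation} lists our notation.

\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|c|}
\hline \text{Notation} & \text{Meaning} \\\hline\hline
\mathcal{O}(\C),\ r & \text{isomorphism classes of simple objects of }\C\text{, and their number}\\\hline
C_\C(\mathcal{D}) & \text{centralizer of }\mathcal{D}\text{ in }\C\\\hline
\K,\ \Gamma,\ d & \text{field of dimensions of }\C\text{, its Galois group, and its degree}\\\hline
f_\psi & \text{conductor of a Dirichlet character }\psi\\\hline
\omega(n),\ \tau(n) & \text{number of prime divisors, and of divisors, of }n\\\hline
\phi(n),\ \sq(n) & \text{order of }(\Z/n\Z)^\times\text{, and of its subgroup of squares}\\\hline
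v\mid p & v\text{ is a valuation above }p\text{ with }v(p)=1\\\hline
a\ll_\varepsilon b & a\leq cb\text{ for an effective constant }c\text{ depending only on }\varepsilon\\\hline
\end{array}
\end{equation*}
\caption{Recurring notation}
\label{fig:notation}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a modular tensor category over $\mathbb{C}$ of rank $r\geq2$. No unitarity is assumed. Our general reference is \cite[Chapter 8]{EGNO}.

\subsection{The modular data}

Let $\tilde s$ be the unitary normalization of the $s$-matrix. There is a root of unity multiple $\tilde t$ of the matrix of twists such that $\tilde s,\tilde t$ define a linear representation $\rho_\C$ of $\mathrm{SL}(2,\Z)$. Let $N$ be the order of $\tilde t$, and $S$ the set of primes dividing $N$. The Cauchy theorem \cite[Theorem 3.9]{BNRW} implies that every prime dividing the norm of $\dim(\C)$ lies in $S$.

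The characters of the Grothendieck ring $K(\C)$ are $\chi_X(W)=\tilde s_{W,X}/\tilde s_{\one,X}$ for $X\in\mathcal{O}(\C)$, and they satisfy $|\chi_X(W)|\leq\FP(W)$ for all objects $W$. Put
\begin{equation}
x_X:=\tilde s_{\one,X}^2=\dim(X)^2/\dim(\C)>0.
\end{equation}
The algebraic integers $1/x_X$ are the formal codegrees, and they divide $\dim(\C)$. If $\lambda$ denotes the coefficient of $\one$ in $K(\C)\otimes\mathbb{C}$, then
\begin{equation}\label{trace}
\lambda=\sum_{X\in\mathcal{O}(\C)}x_X\chi_X.
\end{equation}
We denote by $Z$ the simple object with $\chi_Z=\FP$, so that $x_Z=1/\FP(\C)$.

\subsection{The Galois action}

The entries of $\tilde s$ lie in $\Q(\zeta_N)$. Each $\sigma\in\Gal(\Q(\zeta_N)/\Q)$ defines a permutation $\hat\sigma$ of $\mathcal{O}(\C)$ by $\sigma\circ\chi_X=\chi_{\hat\sigma(X)}$, and by \cite[Theorem II]{DLN},
\begin{equation}\label{galois}
\sigma(\tilde s_{W,X})=\pm\tilde s_{\hat\sigma(W),X}=\pm\tilde s_{W,\hat\sigma(X)},\qquad\sigma^2(\tilde t_X)=\tilde t_{\hat\sigma(X)}.
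\end{equation}
The field of dimensions $\K:=\Q(\dim(X):X\in\mathcal{O}(\C))$ is abelian and totally real. The object $Y_\sigma:=\hat\sigma(\one)$ determines, and is determined by, the image of $\sigma$ in $\Gamma:=\Gal(\K/\Q)$. Thus $d:=|\Gamma|\leq r$. With $y_\sigma:=Y_\sigma\otimes Y_\sigma^\ast$, Equation (\ref{galois}) gives
\begin{equation}\label{ratio}
\sigma(x_X)=x_{\hat\sigma(X)}\qquad\text{and}\qquad u_\sigma(X):=\frac{\sigma(x_X)}{x_X}=\chi_X(y_\sigma).
\end{equation}

\subsection{Structure of modular tensor categories}

Every fusion subcategory $\mathcal{D}\subset\C$ satisfies $C_\C(C_\C(\mathcal{D}))=\mathcal{D}$ and $\FP(\mathcal{D})\FP(C_\C(\mathcal{D}))=\FP(\C)$ \cite[Theorems 3.10 and 3.14]{DGNO}. The \emph{index} of $\mathcal{D}$ is $\FP(\C)/\FP(\mathcal{D})$. Simple objects $X,Y$ centralize each other exactly when $\chi_Y(X)=\dim(X)$. A fusion category is integral if all of its objects have integer Frobenius-Perron dimension. By \cite[Theorem 4.1.6]{PSYZ}, $\mathcal{O}(\mathcal{D})$ is stable under the Galois action if and only if $C_\C(\mathcal{D})$ is integral.

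\subsection{Representation theory of $\mathrm{SL}(2,\Z/N\Z)$}\label{sec:rep}

The representation $\rho_\C$ factors through $\mathrm{SL}(2,\Z/N\Z)$. Identify $(\Z/N\Z)^\times$ with $\Gal(\Q(\zeta_N)/\Q)$, and with the diagonal subgroup by $a\mapsto\mathrm{diag}(a,a^{-1})$. This subgroup acts by signed permutation matrices, and the underlying permutations are those of the Galois action \cite[Theorem II and Remark 4.5]{DLN}. In terms of the standard generators,
\begin{equation}\label{word}
\mathrm{diag}(a,b)=\mathfrak{t}^a\mathfrak{s}\mathfrak{t}^b\mathfrak{s}\mathfrak{t}^a\mathfrak{s}^{-1}\qquad\text{whenever }ab\equiv1\pmod N.
\end{equation}

\section{Examples}\label{sec:examples}

We write $\C(\mathfrak{g},k)$ for the modular tensor category of the simple Lie algebra $\mathfrak{g}$ at level $k$.

\begin{example}[Degree and conductor]
For a prime $p\geq5$, the category $\C(\mathfrak{sl}_2,p-2)_\mathrm{ad}$ has rank $r=(p-1)/2$, and $\K$ is the maximal real subfield of $\Q(\zeta_p)$. Every nontrivial character $\psi$ of $\Gamma$ has $df_\psi=r(2r+1)$. So the exponent in Proposition \ref{conductor} is optimal.
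\end{example}

\begin{example}[Valuations]
Let $\C$ be the $n$-th Deligne power of a unitary Fibonacci category, and $\varphi=(1+\sqrt5)/2$. Then $\Ci$ is trivial, and $\FP(\C)=(\varphi\sqrt5)^n$ has valuation $n/2$ above $5$. For the nontrivial $\sigma\in\Gamma$, the ratios $u_\sigma(X)/u_\sigma(Z)$ are $\varphi^{-4j}$ with $0\leq j\leq n$. Lemma \ref{valuation} bounds this valuation by $n/2+v(n!)\leq3n/4$, which is correct up to a constant factor.
\end{example}

\begin{example}[A lower bound]\label{sln}
Let $\ell=2n+1$ be prime and $\C=\C(\mathfrak{sl}_n,n+1)$, so $r\leq4^n$. By the Weyl dimension formula the dimensions of simple objects are products of ratios $\sin(\pi a/\ell)/\sin(\pi b/\ell)$ with $0<a,b<\ell$, hence units. Therefore $\Ci$ is pointed, and $\FP(\Ci)\leq r$. The simple object whose highest weight is the Weyl vector has dimension $\prod_{j=1}^{n-1}(2\cos(\pi j/\ell))^{n-j}$. The logarithm of this number is asymptotic to
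\begin{equation}
n^2\int_0^1(1-t)\log(2\cos(\pi t/2))\,dt=\frac{7\zeta(3)}{4\pi^2}n^2.
\end{equation}
So for large $n$ the index of $\Ci$ is at least $\exp(c(\log r)^2)$, with $c>0$ absolute.
\end{example}

\section{Generalities}\label{sec:gen}

\subsection{The Galois orbit of the unit}

Let $\G$ be the fusion subcategory generated by the objects $Y_\sigma$, and $\B$ the one generated by the objects $y_\sigma$. Put $F:=\FP(\B)$.

\begin{lemma}\label{int}
The category $\Ci:=C_\C(\G)$ is the largest integral fusion subcategory of $\C$. Its index is at most $rF$.
\end{lemma}

\begin{proof}
As $\chi_{Y_\sigma}(X)=\sigma(\dim(X))$, a simple object $X$ lies in $\Ci$ if and only if $\dim(X)\in\Q$. For such $X$ and any $Y\in\mathcal{O}(\G)$ we have $\chi_{\hat\sigma(Y)}(X)=\sigma(\chi_Y(X))=\dim(X)$. Hence $\hat\sigma(Y)$ lies in $C_\C(\Ci)=\G$. So $\G$ is Galois stable, and $\Ci$ is integral by \cite[Theorem 4.1.6]{PSYZ}. By the same theorem the centralizer of any integral fusion subcategory is Galois stable and therefore contains $\G$. This proves maximality.

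The index of $\Ci$ is $\FP(\G)$. Since $K(\C)$ is commutative, $\B$ is the adjoint subcategory of $\G$, which is the trivial component of the universal grading of $\G$. This grading has at most $r$ components, each of dimension $F$.
\end{proof}

Write $X\sim X'$ if $x_X/x_{X'}\in\Q$, or equivalently if $u_\sigma(X)=u_\sigma(X')$ for all $\sigma\in\Gamma$. Let $A$ be the class of $Z$. The next lemma follows \cite[Lemmas 2.8 and 3.4]{Li}.

\begin{lemma}\label{weights}
We have $\sum_{X\in A}x_X=1/F$, and $\FP(\C)/F$ is an integer. All Galois conjugates of $F$ are at least $1$. Each $u_\sigma(X)$ is a totally positive unit of $\K$ whose conjugates lie in $[1/F,F]$.
\end{lemma}

\begin{proof}
Let $R:=\sum_{W\in\mathcal{O}(\B)}\FP(W)W$. If $X\in A$, then $\chi_X$ agrees with $\FP$ on all products of the $y_\sigma$. The inequality $|\chi_X(W)|\leq\FP(W)$ forces agreement on their simple summands, so $\chi_X(R)=F$. If $X\notin A$, then $\chi_X(y_\sigma)\neq\FP(y_\sigma)$ for some $\sigma$, and $y_\sigma R=\FP(y_\sigma)R$ gives $\chi_X(R)=0$. The first claim is now Equation (\ref{trace}) applied to $\lambda(R)=1$.

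It follows that the algebraic integer $\FP(C_\C(\B))=\FP(\C)/F=\sum_{X\in A}x_X/x_Z$ is rational. Also $\sigma(1/F)=\sum_{X\in A}x_{\hat\sigma(X)}$ lies in $(0,1]$. Consequently
\begin{equation}
0<u_\sigma(X)\leq\FP(y_\sigma)=u_\sigma(Z)=F/\sigma(F)\leq F.
\end{equation}
The algebraic integers $u_\sigma(X)$ form a set which is closed under Galois conjugation and inversion, since $\gamma(u_\sigma(X))=u_\sigma(\hat\gamma(X))$ and $u_\sigma(X)^{-1}=u_{\sigma^{-1}}(\hat\sigma(X))$. This proves the last claim.
\end{proof}

\subsection{Primes and conductors}

The first lemma of this subsection is contained in the proof of \cite[Lemma 4.1]{Li}.

\begin{lemma}\label{primes}
We have $\sum_{p\in S}(p+1)\leq3r+7$. If a character $\chi$ of $(\Z/N\Z)^\times$ occurs in $\rho_\C$, then $\sq(f_\chi)\leq r$.
\end{lemma}

\begin{proof}
By Equation (\ref{galois}), the entries of $\tilde t$ on a Galois orbit have a common order $n$, and the orbit has at least $\sq(n)$ elements. Since $\sq(n)\geq\sum_{p\mid n,\,p\geq5}(p-1)/2$ and $p+1\leq3(p-1)/2$ for $p\geq5$, summing over orbits gives the first claim.

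Let $\chi$ occur in the irreducible summand $V$ of $\rho_\C$, and let $n$ be the order of $\mathfrak{t}$ on $V$. By Equation (\ref{word}), every $a\equiv1\pmod n$ acts trivially on $V$, so $f_\chi\mid n$. Now $V$ is a tensor product of representations of the prime power factors of $\mathrm{SL}(2,\Z/N\Z)$, so $\mathfrak{t}$ has an eigenvalue of order exactly $n$ on $V$. Conjugating by the diagonal subgroup produces $\sq(n)$ distinct eigenvalues. Thus $\sq(f_\chi)\leq\sq(n)\leq r$.
\end{proof}

\begin{proposition}\label{conductor}
Every character $\psi$ of $\Gamma$ satisfies $df_\psi\ll_\varepsilon r^{2+\varepsilon}$.
\end{proposition}

\begin{proof}
By Section \ref{sec:rep}, the span of the basis vectors indexed by the $Y_\sigma$ is a representation of $(\Z/N\Z)^\times$ induced from a character of $\Gal(\Q(\zeta_N)/\K)$. So the characters occurring in it form a coset $\mathcal{X}$ of the dual group of $\Gamma$, and $|\mathcal{X}|=d$. Put $Q:=\max_{\chi\in\mathcal{X}}f_\chi$ and $f_\ast:=\mathrm{lcm}_{\chi\in\mathcal{X}}f_\chi$. We have $\sq(n)\geq n/(2\cdot4^{\omega(n)})$ and $2^{\omega(n)}\leq\tau(n)\ll_\varepsilon n^\varepsilon$. Therefore Lemma \ref{primes} gives $Q\ll_\varepsilon r^{1+\varepsilon}$.

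Let $p^c>1$ exactly divide $f_\ast$. The $\chi\in\mathcal{X}$ with $p^c\nmid f_\chi$ are those which are trivial on a certain subgroup of $(\Z/N\Z)^\times$. They do not exhaust $\mathcal{X}$, so either there are none or they form a coset of a proper subgroup of the dual of $\Gamma$. Hence $p^c\mid f_\chi$ for at least half of the $\chi\in\mathcal{X}$. This shows $f_\ast^{d/2}\leq\prod_\chi f_\chi\leq Q^d$, that is, $f_\ast\leq Q^2$.

For $\chi\in\mathcal{X}$ put $\chi':=\chi\psi\in\mathcal{X}$ and $g:=\gcd(f_\chi,f_{\chi'})$. Then $g\mid f_\ast$, and $g\leq Q^2/f_\psi$ because $f_\psi$ divides $\mathrm{lcm}(f_\chi,f_{\chi'})$. Let $P$ be the set of primes which divide $f_\chi$ to a higher power than $f_{\chi'}$. Let $\mu$ be the character whose $p$-component is that of $\chi'$ for $p\in P$, and that of $\chi$ otherwise. Then $\mu$ is a character modulo $g$, and $\chi$ is determined by $(g,P,\mu)$ and $\psi$. Counting these triples,
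\begin{equation}
d\leq\tau(f_\ast)\,2^{\omega(f_\ast)}\,Q^2/f_\psi.
\end{equation}
The claim follows from the bounds on $Q$ and $f_\ast$, after rescaling $\varepsilon$.
\end{proof}

\subsection{Congruences of units}

In this subsection $\K$ is any totally real abelian number field of degree $d$ with Galois group $\Gamma$, and $f$ is an upper bound for the conductors of the characters of $\Gamma$. For a totally positive unit $u$, put
\begin{equation}
\|u\|:=\max_{\sigma\in\Gamma}|\log\sigma(u)|\qquad\text{and}\qquad h(u):=\frac1d\sum_{\sigma\in\Gamma}|\log\sigma(u)|.
\end{equation}
Both numbers may be computed in any subfield containing $u$. We write the action of $\Z[\Gamma]$ on units exponentially. For real $a\geq0$, the congruence $u\equiv1\pmod{p^a}$ means that $v(u-1)\geq a$ for \emph{all} $v\mid p$. The units satisfying it form a $\Z[\Gamma]$-module.

If $u\neq1$, then $u+u^{-1}-2$ is a nonzero totally positive algebraic integer, so one of its conjugates is at least $1$. This gives the familiar gap
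\begin{equation}\label{gap}
\|u\|\geq\log\frac{3+\sqrt5}{2}>0.96.
\end{equation}

\begin{lemma}\label{small}
Let $u\neq1$ be a totally positive unit of $\K$. There exist a totally positive unit $\eta\neq1$ of $\K$ and an integer $m\geq1$ with $\eta^m\in u^{\Z[\Gamma]}$ and
\begin{equation}
h(\eta)\leq2\sqrt f\,(2+\log f),\qquad m\leq(1+3d^2\|u\|)^d.
\end{equation}
\end{lemma}

\begin{proof}
The function $\sigma\mapsto\log\sigma(u)$ is nonzero and has sum zero, so it has a nonzero Fourier coefficient at some nontrivial character $\psi$. Let $\mathbb{L}$ be the fixed field of $\ker\psi$. Its Galois group is cyclic, say of order $e$ with generator $g$, and all of its faithful characters have conductor $n:=f_\psi$. Put
\begin{equation}
\alpha:=\prod_{q\mid e,\ q\text{ prime}}(1-g^{e/q}).
\end{equation}
Then $\chi(\alpha)=0$ for each character $\chi$ of $\langle g\rangle$ which is not faithful, and $0<|\chi(\alpha)|\leq2^{\omega(e)}$ for each faithful one.

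Let $\Lambda$ be the group of totally positive units of $\mathbb{L}$ whose logarithms, as functions on $\langle g\rangle$, are combinations of faithful characters. It is a torsion-free module over $\Z[g]/(\Phi_e(g))\cong\Z[\zeta_e]$, where $\Phi_e$ is the cyclotomic polynomial. By (\ref{gap}), the logarithm embeds $\Lambda$ in a real vector space of dimension $\phi(e)$, with distinct points more than $0.96$ apart in the norm $\|\cdot\|$.

The unit $w:=\mathrm{N}_{\K/\mathbb{L}}(u)^\alpha$ lies in $\Lambda$. It is not $1$, by the choice of $\psi$, and $\|w\|\leq2^{\omega(e)}(d/e)\|u\|\leq d\|u\|$. The units $w^{g^i}$ with $0\leq i<\phi(e)$ generate a sublattice of full rank. Each of its cosets in $\Lambda$ has a representative of norm at most $d^2\|u\|$, in the parallelepiped spanned by these generators. Packing balls of radius $0.48$ shows that its index $m$ is at most $(1+3d^2\|u\|)^d$. Moreover $\Lambda^m\subset u^{\Z[\Gamma]}$.

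Finally put $\eta:=\mathrm{N}_{\Q(\zeta_n)/\mathbb{L}}(1-\zeta_n)^\alpha$. It is totally positive because $\mathbb{L}$ is real, and it is a unit because the ratio of two conjugates of $1-\zeta_n$ is a unit. So $\eta\in\Lambda$. For faithful $\chi$, the formula for $L(1,\chi)$ at an even character \cite[Theorem 4.9]{Wash} gives
\begin{equation}
\Bigl|\sum_{\sigma\in\langle g\rangle}\overline{\chi}(\sigma)\log\sigma(\eta)\Bigr|=|\chi(\alpha)|\sqrt n\,|L(1,\chi)|.
\end{equation}
As $L(1,\chi)\neq0$, we have $\eta\neq1$. Partial summation gives $|L(1,\chi)|\leq2+\log n$. By the Cauchy-Schwarz inequality and Parseval's identity,
\begin{equation}
h(\eta)\leq\frac{\sqrt{\phi(e)}}{e}\,2^{\omega(e)}\sqrt n\,(2+\log n).
\end{equation}
It remains to observe that $2^{\omega(e)}\leq2\sqrt e$.
\end{proof}

\begin{lemma}\label{frob}
Let $\eta\neq1$ be a totally positive unit of $\K$, $p$ a prime, and $m\geq1$ an integer. If $\eta^m\equiv1\pmod{p^a}$, then
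\begin{equation}
a\log p\leq v_p(m)\log p+4(p+1)h(\eta).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $b:=a-v_p(m)$ is positive. Put $\ell:=2$ if $p$ is odd, and $\ell:=3$ if $p=2$. There is an element $\gamma\in\Gal(\overline{\Q}_p/\Q_p)$ which raises roots of unity of order prime to $p$ to the power $p$, and those of $p$-power order to the power $\ell$. Then $(\gamma-p)(\gamma-\ell)$ annihilates every root of unity. Since $\Gamma$ is abelian, $\gamma$ induces the same element of $\Gamma$ through every embedding $\K\to\overline{\Q}_p$. We denote this element by $\gamma$ as well, and put
\begin{equation}
\eta_p:=\eta^{(\gamma-p)(\gamma-\ell)}.
\end{equation}
The eigenvalues of $\gamma$ are roots of unity, so $(\gamma-p)(\gamma-\ell)$ is invertible in $\mathbb{R}[\Gamma]$. Hence $\eta_p\neq1$. Also $h(\eta_p)\leq(p+1)(\ell+1)h(\eta)\leq4(p+1)h(\eta)$.

Fix an embedding $\K\to\overline{\Q}_p$, and let $\xi_0$ be an $m$-th root of unity closest to $\eta$. Every other $m$-th root of unity $\xi$ satisfies $v(\eta-\xi)\leq v(\xi_0-\xi)$. Therefore
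\begin{equation}
a\leq v(\eta^m-1)\leq v(\eta-\xi_0)+\sum_{\xi\neq\xi_0}v(\xi_0-\xi)=v(\eta-\xi_0)+v_p(m).
\end{equation}
So $v(\eta/\xi_0-1)\geq b$. Applying $(\gamma-p)(\gamma-\ell)$ gives $v(\eta_p-1)\geq b$. This holds for every embedding, so the nonzero integer $\mathrm{N}_{\K/\Q}(\eta_p-1)$ has $p$-adic valuation at least $db$. On the other hand $\log|x-1|\leq|\log x|$ for positive $x\neq1$, so the logarithm of its absolute value is at most $d\,h(\eta_p)$. Thus $b\log p\leq h(\eta_p)$.
\end{proof}

\begin{proposition}\label{units}
Let $u\neq1$ be a totally positive unit of $\K$, and $S$ a finite set of primes. If $u\equiv1\pmod{p^{a_p}}$ for all $p\in S$, then
\begin{equation}
\sum_{p\in S}a_p\log p\leq d\log(1+3d^2\|u\|)+8\sqrt f\,(2+\log f)\sum_{p\in S}(p+1).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta$ and $m$ by Lemma \ref{small}. Then $\eta^m\equiv1\pmod{p^{a_p}}$ for all $p\in S$. Sum Lemma \ref{frob} over $S$, and use $\sum_pv_p(m)\log p\leq\log m$.
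\end{proof}

\begin{note}
The unit $u$ enters the right-hand side only through $\log\|u\|$, and this term is paid once for all of $S$. This is what allows the inequality in the proof of Theorem \ref{main} to bound its own left-hand side.
\end{note}

\section{Dimension bounds}\label{sec:bounds}

We return to the modular tensor category $\C$ and its field of dimensions $\K$.

\subsection{The index of the integral subcategory}

Let $\Omega$ be a set of representatives of the $\sim$-classes other than $A$. For $X\in\Omega$, let $U_X$ be the group generated by the units $u_\sigma(X)/u_\sigma(Z)=\sigma(\kappa)/\kappa$, where $\kappa:=x_X/x_Z$ and $\sigma\in\Gamma$. It is nontrivial because $\kappa\notin\Q$. It is $\Gamma$-stable because $\gamma(\sigma(\kappa)/\kappa)=(\gamma\sigma(\kappa)/\kappa)/(\gamma(\kappa)/\kappa)$. Hence for $v\mid p$ the number
\begin{equation}
a_p(X):=\min_{\sigma\in\Gamma}v\left(\frac{u_\sigma(X)}{u_\sigma(Z)}-1\right)=\min_{u\in U_X}v(u-1)
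\end{equation}
is finite and depends only on $p$. Every $u\in U_X$ satisfies $u\equiv1\pmod{p^{a_p(X)}}$.

\begin{lemma}\label{valuation}
For every $v\mid p$ we have $v(F)\leq\sum_{X\in\Omega}a_p(X)$.
\end{lemma}

\begin{proof}
For each $X\in\Omega$ choose $\sigma_X$ attaining the minimum above, and put
\begin{equation}
P:=\prod_{X\in\Omega}\bigl(y_{\sigma_X}-u_{\sigma_X}(X)\one\bigr).
\end{equation}
The coefficients of $P$ in the basis $\mathcal{O}(\C)$ are algebraic integers. By Equation (\ref{ratio}), $\chi_W(P)=0$ for $W\notin A$, and $\chi_W(P)=\chi_Z(P)$ for $W\in A$. Equation (\ref{trace}) and Lemma \ref{weights} then show that $\chi_Z(P)/F=\lambda(P)$ is an algebraic integer. Since each $u_\sigma(Z)$ is a unit, $v(\chi_Z(P))=\sum_Xa_p(X)$.
\end{proof}

\begin{theorem}\label{main}
Let $\C$ be a modular tensor category of rank $r\geq2$, and $\varepsilon>0$. Then $\log\mathrm{N}_{\K/\Q}(F)\ll_\varepsilon r^{7/2+\varepsilon}$. Consequently
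\begin{equation}
\log\frac{\FP(\C)}{\FP(\Ci)}\ll_\varepsilon r^{7/2+\varepsilon}.
\end{equation}
\end{theorem}

\begin{proof}
Put $M:=\log\mathrm{N}_{\K/\Q}(F)$. By Lemma \ref{weights}, $\log F\leq M$. Moreover $F$ divides $\FP(\C)=1/x_Z$, which divides $\dim(\C)$. So by the Cauchy theorem $F$ is a unit away from $S$, and Lemma \ref{valuation} gives
\begin{equation}\label{first}
M\leq d\sum_{X\in\Omega}\sum_{p\in S}a_p(X)\log p.
\end{equation}
For each $X\in\Omega$ choose $\sigma$ with $u:=u_\sigma(X)/u_\sigma(Z)\neq1$. Lemma \ref{weights} gives $\|u\|\leq2M$. We apply Proposition \ref{units} to $u$, with $f$ the largest conductor of a character of $\Gamma$, and bound $\sum_{p\in S}(p+1)$ by Lemma \ref{primes}. As $d\leq r$ and $|\Omega|\leq r$, Inequality (\ref{first}) becomes
\begin{equation}\label{second}
M\leq r^3\log(1+6r^2M)+8r(3r+7)\,d\sqrt f\,(2+\log f).
\end{equation}
By Proposition \ref{conductor}, $d\sqrt f=\sqrt d\sqrt{df}\ll_\varepsilon r^{3/2+\varepsilon}$ and $\log f\ll\log r$. After rescaling $\varepsilon$, the second term of (\ref{second}) is therefore $\ll_\varepsilon r^{7/2+\varepsilon}$.

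We may assume $M\geq r^{7/2}$. Then the first term is at most $M^{6/7}\log(7M^2)$, which is at most $M/2$ once $M$ exceeds an absolute constant. This proves the bound on $M$. The index of $\Ci$ is at most $rF\leq re^M$ by Lemma \ref{int}.
\end{proof}

\subsection{The dimension of the whole category}

Recall that a fusion category is weakly group-theoretical if it is Morita equivalent to a nilpotent fusion category \cite{ENO}.

\begin{corollary}\label{wgt}
If $\Ci$ is weakly group-theoretical, then $\log\FP(\C)\ll_\varepsilon r^{7/2+\varepsilon}$. In particular, this holds for every simple modular tensor category which is not integral.
\end{corollary}

\begin{proof}
Let $\mathrm{Rep}(G)$ be a maximal Tannakian subcategory of $\Ci$, and $\mathcal{D}$ its centralizer in $\Ci$. Then $\FP(\Ci)\leq|G|\FP(\mathcal{D})$ by \cite[Theorem 3.14]{DGNO}. The de-equivariantization $\mathcal{D}_G$ is the core of $\Ci$, and it is pointed because $\Ci$ is integral and weakly group-theoretical \cite[Theorem 1.1]{Natale}.

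Each simple object of $\mathcal{D}$ lies over one $G$-orbit of simple objects of $\mathcal{D}_G$, and every orbit occurs. Hence $\FP(\mathcal{D}_G)\leq r|G|$, and $\FP(\Ci)\leq r|G|^3$. The group $G$ has at most $r$ conjugacy classes. Pyber's theorem \cite{Pyber}, that a group of order $n\geq4$ has at least $c\log n/(\log\log n)^8$ classes, gives $\log|G|\ll_\varepsilon r^{1+\varepsilon}$. Now apply Theorem \ref{main}. If $\C$ is simple and not integral, then $\Ci$ is trivial.
\end{proof}

\begin{corollary}\label{landau}
Let $k$ be the number of distinct values of $x_X$ for $X\in A$. Then $\log\FP(\C)\ll_\varepsilon2^kr^{7/2+\varepsilon}$.
\end{corollary}

\begin{proof}
We use Landau's argument \cite{Landau}. Put $n:=\mathrm{N}_{\K/\Q}(F)$. For $X\in A$, the algebraic integer $b_X:=(n/F)/x_X$ is rational by Lemma \ref{weights}, and $\sum_{X\in A}1/b_X=1/n$. Let $b_1<\cdots<b_k$ be the distinct values, and put $B_j:=rnb_1\cdots b_j$.

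For $0\leq j<k$, the sum of the terms with $b_X>b_j$ (all terms, if $j=0$) is a positive rational number whose denominator divides $nb_1\cdots b_j$. It is also at most $r/b_{j+1}$. So $b_{j+1}\leq B_j$ and $B_{j+1}\leq B_j^2$. As $n\geq F$, we obtain
\begin{equation}
\FP(\C)\leq b_Z\leq b_k\leq(rn)^{2^{k-1}},
\end{equation}
and Theorem \ref{main} applies.
\end{proof}

\begin{note}
By \cite[Propositions 3.5 and 3.6]{Li}, $C_\C(\B)$ is the largest weakly integral fusion subcategory of $\C$, and $k$ is the number of distinct Frobenius-Perron dimensions of its simple objects. Thus Theorem \ref{main} and Corollary \ref{landau} improve, for large $r$, the bounds $\exp(90r^8)$ and $\exp(90r^7(2^{k-1}+r))$ of \cite[Theorem 1.2]{Li}.
\end{note}

The gap between Theorem \ref{main} and Example \ref{sln} remains large.

\begin{question}
Is the index of $\Ci$ at most $\exp((\log r)^c)$ for an absolute constant $c$ and all large $r$?
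\end{question}

\end{document}
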